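\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\GI}{\mathsf{GI}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\is}{\mathsf{is}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\viol}{\mathsf{viol}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pE}{\widetilde{\mathbf{E}}}
\newcommand{\homog}[1]{\underline{#1}}
\newcommand{\threexor}{\textsc{3XOR}}
\newcommand{\giso}{\textsc{Giso}}
\newcommand{\robustgiso}{\textsc{RobustGiso}}
\newcommand{\RXOR}{\textsc{R3XOR}}

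\title{Hardness of Robust Graph Isomorphism and Lasserre Gaps\\ via Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of O'Donnell, Wright, Wu, and Zhou~\cite{OWWZ14}. The first states that there are sparse $N$-vertex graphs which are far from isomorphic, although the sum-of-squares (SOS) proof system needs degree $\Omega(N)$ to tell them apart. The second states that robust Graph Isomorphism is hard under Feige's \RXOR\ Hypothesis, or under any of its analogues over abelian groups. The original proof recovers an assignment from an approximate isomorphism by means of a robust asymmetry theorem for random hypergraphs. We keep the same pair of graphs and compare their independence numbers instead. No asymmetry theorem is needed, and the gap improves from $10^{-14}$ to $10^{-3}$. The same argument, applied to a known hardness result for linear equations, shows that robust Graph Isomorphism is $\NP$-hard on graphs of bounded degree.
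\end{abstract}

\section{Introduction}

The Graph Isomorphism problem (\giso) can be solved in quasipolynomial time~\cite{Bab16}, and in polynomial time on graphs of bounded degree~\cite{Luk82}. Both algorithms rely on group theory. It is natural to ask whether convex relaxations can do the same job, and whether any efficient algorithm survives when a few edges of the input are corrupted.

O'Donnell, Wright, Wu, and Zhou~\cite{OWWZ14} answered the first question negatively for the SOS/Lasserre hierarchy, and the second negatively under an average-case hypothesis. Both answers come from one reduction from \threexor. Most of the work lies in its soundness, where one has to rule out every bijection between two uncolored graphs. In this paper we prove soundness in about a page, and we also shorten the SOS part of the analysis.

\subsection{SOS/Lasserre gaps}

Cai, F\"urer, and Immerman~\cite{CFI92} used parity gadgets to build nonisomorphic $N$-vertex graphs which the Weisfeiler--Lehman algorithm cannot distinguish in dimension $o(N)$. By work of Atserias and Maneva~\cite{AM13}, these graphs also fool the Sherali--Adams hierarchy. The corresponding lower bound for SOS was obtained in~\cite{OWWZ14} and, independently, by Codenotti, Schoenebeck, and Snook~\cite{CSS14}. The graphs of~\cite{OWWZ14} are moreover far from isomorphic, in the following sense.

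\begin{definition}
Let $G$ and $H$ be nonempty graphs with equally many vertices. A bijection $\pi\colon V(G)\to V(H)$ \emph{preserves} an edge of $G$ if it maps it to an edge of $H$. It is an \emph{$\alpha$-isomorphism} if it preserves at least $\alpha\cdot\max\{|E(G)|,|E(H)|\}$ edges. The graphs are \emph{$\alpha$-isomorphic} if such a bijection exists, and $\GI(G,H)$ denotes the largest such~$\alpha$.
\end{definition}

The next theorem is Theorem~1.1 of~\cite{OWWZ14}, with $0.999$ in place of $1-10^{-14}$.

\begin{theorem}\label{thm:gap}
For infinitely many $N$ there are graphs $G$ and $H$, each with $N$ vertices and $O(N)$ edges, for which:
\begin{itemize}
\item $\GI(G,H)<0.999$;
\item SOS needs degree $\Omega(N)$ to refute that $G$ and $H$ are isomorphic.
\end{itemize}
\end{theorem}

\subsection{Robust graph isomorphism}

\begin{definition}
An algorithm solves \robustgiso\ if, on every $(1-\eps)$-isomorphic pair, it finds a $(1-g(\eps))$-isomorphism, where $g$ is a fixed function with $g(\eps)\to0$ as $\eps\to0^+$.
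\end{definition}

The second theorem of~\cite{OWWZ14} reduces the refutation of random \threexor\ to this problem. Say that an algorithm \emph{$\eps$-refutes at density $\Delta$} if it outputs ``typical'' on a random instance with $n$ variables and $\Delta n$ constraints with probability $1-o(1)$, and never does so on an instance in which a $1-\eps$ fraction of the constraints can be satisfied.

\begin{theorem}\label{thm:r3xor}
Let $\eps>0$. Suppose that a $t(N)$-time algorithm distinguishes $(1-\eps)$-isomorphic pairs of $N$-vertex, $O(N)$-edge graphs from pairs which are not $0.999$-isomorphic. Then \threexor\ can be $\eps$-refuted at density $7$ in time $t(30n)+O(n)$. In particular, the \RXOR\ Hypothesis implies that \robustgiso\ has no polynomial-time algorithm.
\end{theorem}

\paragraph{Feige's \RXOR\ Hypothesis~\cite{Fei02}, in the form used in~\cite{OWWZ14}.}
\emph{There are no constants $\eps>0$ and $\Delta\in\Z^+$ such that \threexor\ can be $\eps$-refuted at density $\Delta$ in polynomial time.}

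\medskip
In~\cite{OWWZ14}, this theorem is extended to balanced pairwise independent subgroup predicates over finite abelian groups, using additional gadgets. We obtain the extension for every proper subgroup and without such gadgets (Theorem~\ref{thm:abelian}). Our argument also applies to worst-case instances, which gives the following statement. We are not aware of an earlier proof of it.

\begin{theorem}\label{thm:np}
For every $0<\eps<10^{-3}$, it is $\NP$-hard to distinguish $(1-\eps)$-isomorphic pairs from pairs which are not $0.999$-isomorphic, even for graphs of maximum degree at most~$7$.
\end{theorem}

Arvind, K\"obler, Kuhnert, and Vasudev~\cite{AKKV12} proved hardness of approximation for several related problems, including a version for colored graphs. The dense regime, where distance is measured against $N^2$, has been studied recently by Dahan, Grohe, Neuen, and Novotn\'y~\cite{DGNN26} and by Pikhurko and Verbitsky~\cite{PV26}. Our results concern the sparse regime only.

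\subsection{Independent sets in place of asymmetry}

The reduction maps a system $\calC$ of equations to a pair $(G_\calC,G_{\homog\calC})$, where $\homog\calC$ is the same system with all right-hand sides set to zero. Each graph has one small clique for every variable and one for every equation. Given an approximate isomorphism, the proof in~\cite{OWWZ14} shows that it maps most cliques to cliques, and so induces an approximate automorphism of the constraint hypergraph. A robust asymmetry theorem for random hypergraphs then forces most cliques to stay in place, and an assignment can be read off.

We do not need to know where the cliques go. The all-zero solution of $\homog\calC$ gives an independent set in $G_{\homog\calC}$ which meets every clique. Pull this set back along the approximate isomorphism, and delete one vertex for each edge it now spans. What remains is an independent set in $G_\calC$ which meets almost every clique. Such a set describes a partial assignment which sets almost all variables and violates few equations. A union bound over the $3^n$ partial assignments shows that a random system has none of this kind.

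The graphs, and the idea of mapping one to the other by subtracting an assignment, are from~\cite{OWWZ14}, following~\cite{CFI92}. Encoding assignments by independent sets goes back to Feige et al.~\cite{FGLSS96}. The closest precedent for our soundness argument is due to Atserias, Man\v{c}inska, Roberson, \v{S}\'amal, Severini, and Varvitsiotis~\cite{AMRSSV19}. They use the independence number to show that the conflict graph of a linear system is \emph{exactly} isomorphic to that of its homogeneous version only if the system is satisfiable. Atserias and Dawar~\cite{AD19} also compare a system with its homogeneous version, to obtain gaps for vertex cover and other problems in counting logic. What we add is that this invariant is stable under edge changes and has a linear gap on the sparse graphs of~\cite{OWWZ14}. We do not reprove their asymmetry theorem, which is of interest in its own right (see~\cite{GW21} for later work on the topic).

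\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the SOS lower bound for random \threexor. This is the only outside result behind Theorems~\ref{thm:gap} and~\ref{thm:r3xor}. It is also used in~\cite{OWWZ14}, and its standard proof is recalled in Appendix~\ref{app:xor}. Section~\ref{sec:reduction} gives the reduction, and Sections~\ref{sec:completeness} and~\ref{sec:soundness} prove completeness and soundness. Section~\ref{sec:general} treats abelian predicates and proves Theorem~\ref{thm:np}. Section~\ref{sec:conclusions} concludes.

\paragraph{Proofs of the main theorems.}
Let $\calC$ be a random \threexor\ instance with $n$ variables and $7n$ constraints. The graphs $G_\calC$ and $G_{\homog\calC}$ have $30n$ vertices and $127n$ edges. By Lemma~\ref{lem:soundness}, with probability $1-o(1)$ we have $\GI(G_\calC,G_{\homog\calC})<1-1/762<0.999$. Together with Theorem~\ref{thm:xor} and Lemma~\ref{lem:sos}, this proves Theorem~\ref{thm:gap}.

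For Theorem~\ref{thm:r3xor}, build the two graphs in linear time, run the distinguishing algorithm, and output ``typical'' exactly when it declares them not $0.999$-isomorphic. We have just seen that this happens with probability $1-o(1)$ on a random instance. By Lemma~\ref{lem:completeness}, it never happens on a $(1-\eps)$-satisfiable instance. Finally, an algorithm for \robustgiso\ yields a distinguishing algorithm: choose $\eps$ with $g(\eps)\le10^{-3}$ and test whether the output is a $0.999$-isomorphism.\qed

\section{Preliminaries}\label{sec:prelim}

We write $\is(G)$ for the largest size of an independent set in $G$.

A \threexor\ instance $\calC$ is a list of $m$ constraints over a set $\calX$ of $n$ variables. A constraint $C$ is an equation $\sum_{x\in \calX_C}x=b_C$ over $\Z_2$, where $\calX_C\subseteq\calX$ has size three. A \emph{solution} of $C$ is a map $\sigma\colon\calX_C\to\Z_2$ satisfying it. The largest fraction of constraints satisfied by an assignment $\tau\colon\calX\to\Z_2$ is $\val(\calC)$. We write $\homog C$ for $C$ with right-hand side $0$, and $\homog\calC$ for the list of all $\homog C$.

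\subsection{SOS/Lasserre hierarchy}

\paragraph{The hierarchy for \threexor.}
The degree of a function $f\colon\Z_2^\calX\to\R$ is its degree as a multilinear polynomial. A function of three coordinates has degree at most $3$, and $\deg(fh)\le\deg f+\deg h$. Let $\viol_C(\tau)$ be $1$ if $\tau$ violates $C$ and $0$ otherwise. A \emph{degree-$r$ pseudo-expectation for $\calC$} is a linear functional $\pE$ on the functions of degree at most $r$ such that
\[
\pE[1]=1,\qquad \pE[f^2]\ge0\ \text{ if }\deg f\le r/2,\qquad \pE[\viol_C\cdot f]=0\ \text{ if }C\in\calC,\ \deg f\le r-3.
\]

\paragraph{The hierarchy for \giso.}
Let $G$ and $H$ have the same numbers of vertices and edges. Take indeterminates $\Pi_{uv}$ for $u\in V(G)$ and $v\in V(H)$. The \emph{axioms} are the polynomials
\begin{enumerate}[(a)]
\item $\Pi_{uv}^2-\Pi_{uv}$, for all $u,v$;
\item $\sum_v\Pi_{uv}-1$ for all $u$, and $\sum_u\Pi_{uv}-1$ for all $v$;
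\item $P_e=\sum_{(v,v'):\{v,v'\}\in E(H)}\Pi_{uv}\Pi_{u'v'}-1$, for each edge $e=\{u,u'\}$ of $G$.
\end{enumerate}
A \emph{degree-$d$ pseudo-expectation for $(G,H)$} is a linear functional $\pE$ on the real polynomials of degree at most $d$ such that $\pE[1]=1$, $\pE[p^2]\ge0$ if $\deg p\le d/2$, and $\pE[Pq]=0$ for every axiom $P$ and every $q$ with $\deg(Pq)\le d$. If one exists, then the isomorphism of $G$ and $H$ has no SOS refutation of degree $d$. The main formulation in~\cite{OWWZ14} replaces~(c) by the weaker requirement $\pE[p^2\sum_eP_e]\ge0$, so our lower bound covers it as well.

\subsection{Random \threexor}

In a random instance the constraints are independent, and each has a uniform triple $\calX_C$ and a uniform right-hand side $b_C$. For $m=O(n)$, some triple is repeated with probability $O(1/n)$. Statements which hold with probability $1-o(1)$ therefore remain true if the triples are required to be distinct.

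\begin{theorem}[Grigoriev~\cite{Gri01}, Schoenebeck~\cite{Sch08}]\label{thm:xor}
For every $\Delta\in\Z^+$ there is $\eta>0$ such that, with probability $1-o(1)$, a random \threexor\ instance with $n$ variables and $\Delta n$ constraints has a pseudo-expectation of degree $\lfloor\eta n\rfloor$.
\end{theorem}

\section{Reduction from \threexor\ to \giso}\label{sec:reduction}

\begin{definition}\label{def:graph}
The vertex set of $G_\calC$ is the disjoint union of $n+m$ \emph{blocks}:
\[
V_x=\{(x,a):a\in\Z_2\}\quad(x\in\calX),\qquad
V_C=\{(C,\sigma):\sigma\text{ is a solution of }C\}\quad(C\in\calC).
\]
Each block is a clique. In addition, $(C,\sigma)$ is joined to $(x,a)$ whenever $x\in\calX_C$ and $\sigma(x)\ne a$. We call these the \emph{cross edges of $C$}.
\end{definition}

Each constraint contributes $4$ vertices, $6$ clique edges, and $12$ cross edges. So $G_\calC$ has $N=2n+4m$ vertices and $M=n+18m$ edges, whatever the right-hand sides are.

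\begin{remark}
In~\cite{OWWZ14}, cross edges join \emph{consistent} pairs. Exchanging the names of $(x,0)$ and $(x,1)$ for every $x$ turns that graph into ours. With our names, every edge joins two conflicting statements about an assignment.
\end{remark}

\paragraph{The reduction.} The instance $\calC$ is mapped to the pair $(G_\calC,G_{\homog\calC})$.

\section{Completeness}\label{sec:completeness}

We attach a bijection to every assignment $\tau$, satisfying or not. Fix in advance one default solution for each constraint $C$. Let $\tau_C$ be the restriction of $\tau$ to $\calX_C$ if $\tau$ satisfies $C$, and the default solution otherwise. Define $\pi_\tau\colon V(G_\calC)\to V(G_{\homog\calC})$ by
\[
\pi_\tau(x,a)=(x,\,a-\tau(x)),\qquad \pi_\tau(C,\sigma)=(\homog C,\,\sigma-\tau_C).
\]

\begin{lemma}[Completeness]\label{lem:completeness}
For every $\tau$, the map $\pi_\tau$ is a bijection. It preserves all edges except possibly the cross edges of constraints violated by $\tau$. Consequently $\GI(G_\calC,G_{\homog\calC})\ge\val(\calC)$.
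\end{lemma}

\begin{proof}
The solutions of $C$ form a coset of the group of solutions of $\homog C$, and $\tau_C$ lies in this coset. Hence $\pi_\tau$ maps each block bijectively onto the corresponding block, and it preserves all clique edges. If $\tau$ satisfies $C$, then $\tau_C(x)=\tau(x)$ for $x\in\calX_C$. In that case $\sigma(x)\ne a$ implies $\sigma(x)-\tau_C(x)\ne a-\tau(x)$, so the cross edges of $C$ are preserved. All constraints have equally many cross edges, so an optimal $\tau$ loses at most a $1-\val(\calC)$ fraction of the edges.
\end{proof}

\subsection{SOS completeness}

As in~\cite{OWWZ14} (see also~\cite{Tul09}), we transfer a pseudo-expectation by a degree-$3$ substitution. Because $\pi_\tau$ is a bijection for every $\tau$, the axioms can be read off from Lemma~\ref{lem:completeness}.

\begin{lemma}[SOS completeness]\label{lem:sos}
If $\calC$ has a pseudo-expectation of degree $r$, then $(G_\calC,G_{\homog\calC})$ has one of degree $d=\lfloor r/3\rfloor$.
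\end{lemma}

\begin{proof}
Let $\pE$ be the pseudo-expectation for $\calC$. For a polynomial $p$ in the $\Pi_{uv}$, let $p^*(\tau)$ be its value at the permutation matrix of $\pi_\tau$. The map $p\mapsto p^*$ is linear and multiplicative. Each image $\pi_\tau(u)$ depends on at most three coordinates of $\tau$, so $\deg p^*\le3\deg p$. We may therefore define $\pE'[p]=\pE[p^*]$ for $\deg p\le d$. Then $\pE'[1]=1$, and $\pE'[p^2]=\pE[(p^*)^2]\ge0$ for $\deg p\le d/2$.

If $P$ is an axiom of type (a) or (b), then $P^*=0$, since $\pi_\tau$ is always a bijection. For type (c), the value $P_e^*(\tau)$ is $0$ if $\pi_\tau$ preserves $e$ and $-1$ otherwise. Thus $P_e^*=0$ for a clique edge $e$. If $e$ is a cross edge of $C$, then $P_e^*$ depends only on the three coordinates in $\calX_C$ and vanishes when $C$ is satisfied. So $P_e^*=\viol_C\cdot P_e^*$. For $\deg q\le d-2$ we have $\deg(P_e^*q^*)\le3+3(d-2)\le r-3$, and hence
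\[
\pE'[P_eq]=\pE[\viol_C\cdot P_e^*q^*]=0.\qedhere
\]
\end{proof}

\section{Soundness}\label{sec:soundness}

\begin{lemma}[Soundness]\label{lem:soundness}
Fix an integer $\Delta\ge7$, and let $\calC$ be a random \threexor\ instance with $n$ variables and $m=\Delta n$ constraints. With probability $1-o(1)$,
\[
\GI(G_\calC,G_{\homog\calC})<1-\frac{1}{6(18\Delta+1)}.
\]
\end{lemma}

A \emph{partial assignment} $\rho$ gives values to some of the variables. It \emph{violates} $C$ if it assigns all variables of $C$ and these values fail to satisfy $C$. Put
\[
\cost(\rho)=\#\{\text{variables not assigned by }\rho\}+\#\{\text{constraints violated by }\rho\}.
\]
Since $M=(18\Delta+1)n$, Lemma~\ref{lem:soundness} is immediate from the next two lemmas.

\begin{lemma}\label{lem:decode}
Every instance $\calC$ has a partial assignment of cost at most $(1-\GI(G_\calC,G_{\homog\calC}))\,M$.
\end{lemma}

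\begin{lemma}\label{lem:random}
If $\calC$ is a random instance with $m\ge7n$ constraints, then with probability at least $1-0.9^n$, every partial assignment has cost greater than $n/6$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
Let $L=(1-\GI(G_\calC,G_{\homog\calC}))M$, and let $\pi$ be a bijection which preserves all but $L$ edges of $G_\calC$. The set
\[
I_0=\{(x,0):x\in\calX\}\cup\{(\homog C,0):C\in\calC\}
\]
is independent in $G_{\homog\calC}$ and has size $n+m$. So $\pi$ preserves no edge inside $\pi^{-1}(I_0)$, and there are at most $L$ such edges. Deleting an endpoint of each leaves an independent set $I$ in $G_\calC$ with $|I|\ge n+m-L$. The $n+m$ blocks are cliques, so $I$ has at most one vertex in each and misses at most $L$ of them.

Set $\rho(x)=a$ whenever $(x,a)\in I$. A variable $x$ is unassigned exactly when $I$ misses $V_x$. If $(C,\sigma)\in I$, then $\rho$ agrees with the solution $\sigma$ wherever both are defined, because $I$ spans no cross edge. So $\rho$ can violate $C$ only when $I$ misses $V_C$. Therefore $\cost(\rho)\le L$.
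\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Fix a partial assignment $\rho$ with at most $n/6$ unassigned variables; all others already have cost greater than $n/6$. The three variables of a random constraint are all assigned with probability at least $1-3\cdot\frac16=\frac12$. Given this, the random right-hand side makes $\rho$ violate the constraint with probability $\frac12$. So each constraint is violated independently with probability at least $\frac14$. If $Z$ is the number of violated constraints, Markov's inequality gives
\[
\Pr[Z\le n/6]\le4^{n/6}\,\E[4^{-Z}]\le4^{n/6}\Bigl(\frac34+\frac14\cdot\frac14\Bigr)^m=4^{n/6}\Bigl(\frac{13}{16}\Bigr)^m.
\]
There are $3^n$ partial assignments, and $3\cdot4^{1/6}\cdot(13/16)^7<3\cdot1.26\cdot0.234<0.9$. A union bound finishes the proof.
\end{proof}

\section{Beyond Feige's Hypothesis}\label{sec:general}

Theorems~\ref{thm:gap} and~\ref{thm:r3xor} are now proved. To extend them, replace $\Z_2$ by any finite abelian group $A$. Allow any constraint $C$ whose solutions form a coset of a subgroup of $A^{\calX_C}$, and let $\homog C$ be the constraint whose solutions are that subgroup. Definition~\ref{def:graph} still makes sense. A constraint with $k$ variables and $s$ solutions contributes $s$ vertices, $\binom s2$ clique edges, and $sk(|A|-1)$ cross edges, so $G_\calC$ and $G_{\homog\calC}$ again have equally many vertices and edges.

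The proofs of Lemmas~\ref{lem:completeness} and~\ref{lem:decode} hold word for word, with $M$ the number of edges. The one proviso is that the final inequality of Lemma~\ref{lem:completeness} assumes that all constraints have equally many cross edges.

\subsection{Abelian predicates}

Let $\psi$ be a proper subgroup of $A^k$. A constraint of \textsf{Additive-CSP}$(\psi)$ has the form $(x_1+a_1,\dots,x_k+a_k)\in\psi$, with distinct variables $x_i$ and shifts $a_i\in A$. In a random instance the constraints are independent, with uniformly random variables and shifts.

\begin{theorem}\label{thm:abelian}
There are $\Delta\in\Z^+$ and $\delta>0$, depending only on $\psi$, with the following property. Suppose that a $t(N)$-time algorithm distinguishes $(1-\eps)$-isomorphic pairs of $N$-vertex, $O(N)$-edge graphs from pairs which are not $(1-\delta)$-isomorphic. Then \textsf{Additive-CSP}$(\psi)$ can be $\eps$-refuted at density $\Delta$ in time $t(O(n))+O(n)$.
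\end{theorem}

\begin{proof}
Repeat the proof of Lemma~\ref{lem:random} with $n/(2k)$ in place of $n/6$. The $k$ variables of a random constraint are all assigned with probability at least $\frac12$. Given this, the constraint is violated with probability $1-|\psi|/|A|^k\ge\frac12$. So for $m=\Delta n$, the probability that some partial assignment has cost at most $n/(2k)$ is at most
\[
\bigl((|A|+1)\cdot4^{1/(2k)}\cdot(13/16)^\Delta\bigr)^n.
\]
Choose $\Delta$ so that this is $o(1)$. The graphs have $O(n)$ vertices, and $\delta=n/(2kM)$ is a constant depending only on $\psi$. By Lemma~\ref{lem:decode}, a random instance has $\GI(G_\calC,G_{\homog\calC})<1-\delta$ with probability $1-o(1)$. By Lemma~\ref{lem:completeness}, a $(1-\eps)$-satisfiable instance has $\GI(G_\calC,G_{\homog\calC})\ge1-\eps$. We output ``typical'' exactly when the algorithm declares the pair not $(1-\delta)$-isomorphic.
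\end{proof}

\subsection{Worst-case hardness}

We use the following bounded-occurrence form of H\aa stad's theorem~\cite{Has01}. It is due to Karpinski, Lampis, and Schmied, who build on Berman and Karpinski~\cite{BK99}.

\begin{theorem}[{\cite[Section~4]{KLS15}}]\label{thm:hybrid}
Consider systems of equations over $\Z_2$ consisting of $30\mu$ equations on two variables and $\mu$ equations on three variables, in which every variable occurs exactly three times. For every sufficiently small $\eps>0$, it is $\NP$-hard to distinguish systems in which some assignment violates at most $\eps\mu$ equations from systems in which every assignment violates at least $(\frac12-\eps)\mu$ equations.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
We may decrease $\eps$ so that Theorem~\ref{thm:hybrid} applies. Let $\calC$ be such a system. It has $21\mu$ variables, and an equation on two variables contributes $5$ edges, so $M=(21+30\cdot5+18)\mu=189\mu$. Vertices $(C,\sigma)$ have degree at most $6$, and vertices $(x,a)$ have degree at most $1+3\cdot2=7$.

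If $\tau$ violates at most $\eps\mu$ equations, then by Lemma~\ref{lem:completeness} the bijection $\pi_\tau$ loses at most $12\eps\mu\le\eps M$ edges.

Conversely, suppose that $\GI(G_\calC,G_{\homog\calC})\ge0.999$. Lemma~\ref{lem:decode} gives a partial assignment $\rho$ of cost at most $0.189\mu$. Fill in its unassigned variables uniformly at random. Each of them lies in three equations, and each such equation fails with probability $\frac12$. So some assignment violates at most $\frac32\cost(\rho)<0.3\mu<(\frac12-\eps)\mu$ equations.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The hardness results of~\cite{OWWZ14} follow from the stability of the independence number under edge changes. That paper also asks for a way to amplify the gap, so that the graphs are not even $\alpha$-isomorphic for an arbitrarily small constant $\alpha$. Our argument does not achieve this. We always have $\is(G_\calC)\ge m$ and $\is(G_{\homog\calC})=n+m$, so on these graphs the independence number can account for at most $n$ of the $n+18m$ edges. It would be interesting to find a stable invariant, and a construction to match it, which accounts for almost all of them.

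\appendix

\section{The SOS lower bound for random \threexor}\label{app:xor}

For the reader's convenience we recall the proof of Theorem~\ref{thm:xor}. The argument is that of Grigoriev~\cite{Gri01} and Schoenebeck~\cite{Sch08}. We write $\oplus$ for symmetric difference. For a set $T$ of constraints, let $\partial T=\bigoplus_{C\in T}\calX_C$.

\paragraph{Expansion.}
Put $K=2^{5/4}e^3\Delta$ and $\gamma=(2K)^{-4}$. Let $1\le t\le\gamma n$ and $s=\lfloor7t/4\rfloor$. The probability that some $t$ constraints together involve at most $s$ variables is at most
\[
\binom{\Delta n}{t}\binom ns\Bigl(\frac sn\Bigr)^{3t}
\le\Bigl(\frac{e\Delta n}{t}\Bigr)^te^{2t}\Bigl(\frac{2t}{n}\Bigr)^{5t/4}
=\bigl(K(t/n)^{1/4}\bigr)^t.
\]
This is at most $2^{-t}$ and tends to $0$ for each fixed $t$, so the sum over $t$ is $o(1)$. If $t$ constraints involve $v>7t/4$ variables, then at least $2v-3t>t/2$ of these variables occur exactly once. Hence, with probability $1-o(1)$,
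\begin{equation}\label{eq:expansion}
|T|\le2|\partial T|\qquad\text{whenever }|T|\le\gamma n.
\end{equation}
Assume this from now on. Let $\eta=\gamma/4$ and $r=\lfloor\eta n\rfloor$, with $n$ large enough that $r\ge3$.

\paragraph{The functional.}
Call a set $S\subseteq\calX$ with $|S|\le r$ \emph{derived} if $S=\partial T$ for some $T$ with $|T|\le2r$. If $T$ and $T'$ both have size at most $2r$, then $|T\oplus T'|\le\gamma n$, and \eqref{eq:expansion} gives
\begin{equation}\label{eq:closure}
|T\oplus T'|\le2|\partial T\oplus\partial T'|.
\end{equation}
In particular a derived set $S$ determines its $T$, and we put $y_S=\prod_{C\in T}(-1)^{b_C}$. For all other sets of size at most $r$ we put $y_S=0$. We claim that
\begin{equation}\label{eq:mult}
y_{S\oplus S'}=y_S\,y_{S'}\qquad\text{if $S$ is derived and }|S'|,\,|S\oplus S'|\le r.
\end{equation}
Indeed, if $S'$ is derived, then so is $S\oplus S'$ by~\eqref{eq:closure}, and the signs multiply. If $S'$ is not derived, then neither is $S\oplus S'$, since $S'=S\oplus(S\oplus S')$, and both sides vanish.

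The functions $\chi_S(\tau)=(-1)^{\sum_{x\in S}\tau(x)}$ with $|S|\le r$ form a basis of the functions of degree at most $r$. Define $\pE[\chi_S]=y_S$.

\paragraph{Verification.}
We have $\pE[1]=y_\emptyset=1$. Each $\calX_C$ is derived with sign $(-1)^{b_C}$, and $\viol_C=\frac12(1-(-1)^{b_C}\chi_{\calX_C})$. So \eqref{eq:mult} gives $\pE[\viol_C\cdot\chi_S]=0$ for $|S|\le r-3$.

For sets of size at most $r/2$, write $S\sim S'$ if $S\oplus S'$ is derived. By~\eqref{eq:mult} this is an equivalence relation. Choose a representative $R$ of each class. For $S,S'\sim R$, equation \eqref{eq:mult} gives $y_{S\oplus S'}=y_{S\oplus R}\,y_{S'\oplus R}$. Hence, for $f=\sum_{|S|\le r/2}c_S\chi_S$,
\[
\pE[f^2]=\sum_{S,S'}c_Sc_{S'}\,y_{S\oplus S'}=\sum_R\Bigl(\sum_{S\sim R}c_S\,y_{S\oplus R}\Bigr)^2\ge0.
\]
This proves Theorem~\ref{thm:xor}.\qed

\end{document}
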